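# Moduli of filtered $G$-local systems: real weights, symplectic singularities and irreducible components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sun constructed quasi-projective moduli spaces of filtered $G$-local systems on curves, for rational weights. We construct these spaces for real weights and in any dimension, and show that they are projective over the character variety. On a curve with prescribed Levi monodromy, we prove that their normalizations have symplectic singularities. This holds for every connected reductive group, every genus, and all weights and conjugacy classes. We also prove non-emptiness and compute the dimension and the number of irreducible components. These last results hold for all compatible data in genus at least two, and under explicit hypotheses in genus zero and one. No genericity is assumed.

## 1. Introduction

### 1.1. Setting

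Let $G$ be a connected complex reductive group, with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$ and derived group $G'$. Let $\theta=(\theta_1,\dots,\theta_n)$ be a tuple of dominant elements of $X_*(T)_{\mathbb R}$, with associated parabolic subgroups $P_i=L_iU_i$.

Let $\Gamma$ be a finitely generated group with subgroups $\Gamma_1,\dots,\Gamma_n$. A *$\theta$-filtered $G$-local system* is a tuple $(\rho,F_1,\dots,F_n)$, where $\rho:\Gamma\to G$ is a homomorphism and $F_i\in G/P_i$ is fixed by $\rho(\Gamma_i)$. For the complement of a normal crossing divisor in a smooth projective variety, $\Gamma$ is the fundamental group and $\Gamma_i$ comes from a punctured neighbourhood of the $i$-th component.

The flags are part of the data, as in [Si, Bo1]. They are suppressed in [HS1, §4], but $\rho$ does not determine them and stability depends on them. Our construction is independent of the one in [HS1].

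In the *curve case*, $\Gamma$ is the fundamental group of a genus $g$ surface with $n$ punctures, and $\Gamma_i$ is generated by the $i$-th boundary loop. Fix conjugacy classes $C_i\subset L_i$ and put
$$Y_i=\{(m,hP_i)\in G\times G/P_i:\ h^{-1}mh\in\overline{C_i}\,U_i\}.$$
This variety is irreducible of dimension $\dim G/L_i+\dim C_i$. Put
$$X=G^{2g}\times\prod_iY_i,\qquad \Phi=\prod_{k=1}^g[A_k,B_k]\prod_{i=1}^n m_i:X\to G,\qquad R=\Phi^{-1}(1).$$
The Betti moduli space is $\mathcal M(\theta,C)=R^{ss}/\!\!/G$. We call a puncture *regular* if $C_i$ is a regular class of $L_i$. This is automatic when $P_i=B$.

### 1.2. Previous results

* **Existence.** Yamakawa [Ya] treated $\mathrm{GL}_N$ on $\mathbb P^1$. Huang and Sun treated all $G$ on curves [HS1], and later added Stokes data [HS2]. Their weights are rational. Real weights are discussed in [HS1] only for the stable locus.
* **$G=\mathrm{GL}_N$.** Shu [Sh2], using [KS], proved that a non-empty $\mathcal M(\theta,C)$ is irreducible and normal, with symplectic singularities. The proof uses quivers.
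* **General $G$, no punctures.** For $g\ge2$, Li [Li] found the components. Symplectic singularities are proved in [HSS, Sh1].
* **General $G$, punctures, zero weights.** Points are counted for certain regular classes in [KNP, KNWG]. For generic classes and $g\geq1$, Su [Su] proves non-emptiness and characterizes normality. For generic regular classes he obtains canonical singularities. For arbitrary regular classes, with $G$ simply connected and $2g+n\ge 3$, he shows that the space is reduced, connected and Gorenstein.

### 1.3. New results

Semistability, recalled in §2, always includes the degree zero condition.

**Theorem A.** *Let $\Gamma$, the $\Gamma_i$ and the real weights $\theta$ be arbitrary.*

1. *The stack of semistable $\theta$-filtered $G$-local systems has a good moduli space $\mathcal M(\theta)$, which universally corepresents the moduli functor. Its points are the S-equivalence classes. An open subset parametrizes the isomorphism classes of stable objects.*
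2. *$\mathcal M(\theta)$ is projective over $\operatorname{Hom}(\Gamma,G)/\!\!/G$.*
3. *Semistability, stability and S-equivalence depend only on the face containing $\theta$ in a finite rational hyperplane arrangement. The arrangement depends only on $G$ and $n$.*

The proof of Theorem A works over any algebraically closed field of characteristic zero.

A normal variety has *symplectic singularities* if its smooth locus has a symplectic form that extends regularly to a resolution. Such singularities are rational and Gorenstein [Be].

**Theorem B.** *For all $G,g,n,\theta$ and $C$, the normalization of every irreducible component of $\mathcal M(\theta,C)_{\rm red}$ has symplectic singularities.*

Call the data *compatible* if $\sum\theta_i$ maps to zero in $X_*(G/G')_{\mathbb R}$ and $C_1\cdots C_n\subset G'$. This is necessary for non-emptiness. The data induce data for each simple factor $G^a$ of the adjoint group, with varieties $Y_i^a$.

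Let $p:\widetilde G\to G'$ be the simply connected cover, with kernel $\pi_1(G')$. Choose a conjugacy class $\widetilde C_i$ of $p^{-1}(L_i)$ whose image is a central translate of $C_i$. The group
$$K_i=\{k\in\pi_1(G'):\ k\widetilde C_i=\widetilde C_i\}$$
does not depend on the choice. A representation is *irreducible* if its image lies in no proper parabolic subgroup.

**Theorem C.** *Let the data be compatible, with $b$ regular punctures. Assume that $g\ge1$ or $b\ge2$, and that every simple factor satisfies*
$$(2g-2)\dim G^a+\sum_i\dim Y_i^a>2g\operatorname{rk}G^a.\tag{$*$}$$
*Condition $(*)$ always holds when $g\ge2$.*

1. *$\mathcal M(\theta,C)$ is non-empty, of pure dimension $2g\dim G+\sum\dim Y_i-2\dim G'$. Irreducible local systems with Levi monodromies exactly in the $C_i$ are dense in it.*
2. *It has exactly $[\pi_1(G'):K_1\cdots K_n]$ irreducible components.*
3. *Suppose that the $\overline{C_i}$ are normal, and that each simple factor satisfies one of the following:*
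   * *$g\geq2$;*
   * *$g=1$ and at least three of the $Y_i^a$ are not points;*
   * *$2g+b\ge3$ and $G^a$ is not of type $A_1$ or $A_2$.*

   *Then $\mathcal M(\theta,C)$ itself is normal, with symplectic singularities.*

Equality cannot be allowed in $(*)$. For $\mathrm{SL}_2$, $g=1$ and one regular unipotent class, every representation is reducible, because the commutator has trace $2$.

With zero weights, part (1) solves the Deligne–Simpson existence problem in this range for every $G$. Part (3) also completes a result of Su. For $G$ simple and simply connected, zero weights, regular classes and $2g+n\ge3$, he constructs a log canonical log Calabi–Yau compactification provided the space is normal [Su, Theorem D(iv)]. He obtains normality for generic classes and in type $A$. Part (3) supplies all the remaining cases.

We do not prove normality in general, and we do not count components outside the range of Theorem C.

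**Sources of ideas.** Section 2 is standard GIT, as in [Ki]. Section 4 combines the orbit-type stratification of [SL] with a descent of forms in the spirit of [Br]. Proposition 5.1 is an analogue for general $G$ of the dimension estimates in [CB]. Section 6 counts points by Frobenius' formula, as in [HRV, KNP].

## 2. Proof of Theorem A

Fix a $W$-invariant, rational, positive definite form on $X_*(T)_{\mathbb R}$. For a cocharacter $\lambda$ of $G$, let $P(\lambda)$ be the parabolic subgroup of those $h$ for which $\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}$ exists.

Let $x=(\rho,F_1,\dots,F_n)$. Write $\lambda=h\lambda_0h^{-1}$ with $\lambda_0\in X_*(T)$ dominant, and let $h^{-1}F_i\in Bw_iP_i/P_i$. Set
$$\deg(x,\lambda)=\sum_i(w_i\theta_i,\lambda_0).$$
Say that $\lambda$ is *adapted* to $x$ if $\rho(\Gamma)\subset P(\lambda)$. Then $x$ is *semistable* if $\deg(x,\lambda)\le0$ for all adapted $\lambda$. It is *stable* if, in addition, the inequality is strict for non-central $\lambda$.

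The forms $(\cdot,\lambda_0)$ are, up to scale, the dominant characters of standard parabolic subgroups. So this is Ramanathan's condition, used in [HS1], with central $\lambda$ imposing degree zero. *S-equivalence* is generated by isomorphisms and by $x\sim\lim_{t\to0}\lambda(t)x$ for adapted $\lambda$ of degree zero.

Let $R(\theta)\subset\operatorname{Hom}(\Gamma,G)\times\prod G/P_i$ be the closed subscheme on which $\rho(\Gamma_i)$ fixes $F_i$ for all $i$. The moduli stack is $[R(\theta)/G]$.

**Integral weights.** Suppose each $(\theta_i,\cdot)$ is a character $\chi_i$ of $T$. Let $V$ be the tensor product of the irreducible modules of highest weights $\chi_i$. Then $R(\theta)$ is closed in $\operatorname{Hom}(\Gamma,G)\times\mathbb P(V)$. Lift $x$ to $\hat x=(\rho,v)$ with $v\neq0$.

A line in $Bw_iP_i/P_i$ is spanned by a vector of weight $w_i\chi_i$ plus terms of higher weight. Hence $\deg(x,\lambda)$ is the least $\lambda$-weight occurring in $v$. In particular the degree is well defined, and by linearity it is also well defined for real weights.

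It follows that $\lim_{t\to0}\lambda(t)\hat x$ exists exactly when $\lambda$ is adapted and $\deg(x,\lambda)\ge0$. The limit lies in the zero section exactly when the degree is positive.

In an affine $G$-variety, every closed invariant set meeting an orbit closure is reached from the orbit along a cocharacter [Kem, Theorem 1.4]. Apply this to the zero section and to the closed orbit in $\overline{G\hat x}$. It shows that semistability, stability and S-equivalence agree with their GIT versions, stabilizers being taken modulo the centre.

The good quotient $R(\theta)^{ss}/\!\!/G$ is the Proj of a finitely generated graded algebra whose degree zero part is a quotient of $\mathbb C[\operatorname{Hom}(\Gamma,G)]^G$. In characteristic zero, good quotients commute with base change. This proves (1) and (2) for integral weights.

**Real weights.** Let $\Omega$ be a finite set of cocharacters consisting of a positive multiple of each fundamental coweight, and of a basis of the central cocharacters together with its negative. Consider the finitely many rational linear forms
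$$\theta\mapsto\langle\alpha,\theta_i\rangle\quad(\alpha\text{ a root}),\qquad \theta\mapsto\sum_i(w_i\theta_i,\varpi)\quad(w_i\in W,\ \varpi\in\Omega).$$
Their signs determine the $P_i$.

Let $\lambda=h\lambda_0h^{-1}$ be adapted to $x$, and write $\lambda_0=\sum a_\varpi\varpi$ with $a_\varpi\ge0$. Each $h\varpi h^{-1}$ with $a_\varpi>0$ is adapted to $x$, and
$$\deg(x,\lambda)=\sum_\varpi a_\varpi\deg(x,h\varpi h^{-1}).$$
So the signs determine semistability and stability. If $x$ is semistable, every term of this sum is $\le0$, so the signs also determine which adapted $\lambda$ have degree zero. This proves (3).

Every face of a rational arrangement contains a rational point. After scaling we are in the integral case. ∎

## 3. The two-form

From now on we are in the curve case. We use three standard inputs.

**Strata.** For classes $C_i'\subset\overline{C_i}$, let $X^\circ(C')\subset X$ be the locus where the Levi monodromies lie in the $C'_i$. These finitely many smooth strata partition $X$. Conjugacy classes have even dimension, so the complement of $X^\circ=X^\circ(C)$ has codimension at least two.

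By the Jordan decomposition, the normalization $X^\nu$ is étale locally a product of a smooth variety and normalizations of nilpotent orbit closures. These are rational and Gorenstein [Hi, Pa]. So $X^\nu$ is Cohen–Macaulay and has canonical singularities.

**Quasi-Hamiltonian structure.** Fix an invariant non-degenerate symmetric form on $\mathfrak g$. By [Bo1, Theorem B] and fusion [AMM], each stratum is a quasi-Hamiltonian $G$-variety with moment map $\Phi$. Its algebraic two-form $\omega$ satisfies:

* **(Q1)** $\omega$ is invariant, and $d\omega$ is pulled back from $G$ by $\Phi$.
* **(Q2)** $\omega(\xi x,v)=\frac12\big(\Phi^{-1}d\Phi(v)+d\Phi(v)\Phi^{-1},\xi\big)$ for $\xi\in\mathfrak g$ and $v$ tangent at $x$.
* **(Q3)** $\omega$ is non-degenerate wherever $\det(1+\operatorname{Ad}\Phi)\ne0$.

At a point with $\Phi(x)=1$, the form is therefore non-degenerate, and
$$\mathfrak gx\subset\ker d\Phi_x=(\mathfrak gx)^{\omega},\qquad \operatorname{im}d\Phi_x=\mathfrak g_x^\perp.\tag{3.1}$$

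**Forms on varieties with canonical singularities.** A form on the smooth locus extends regularly to any resolution [GKKP, Theorem 1.4]. Such forms can be pulled back along any morphism between these varieties, even one with image in the singular locus. This pull-back is functorial, and it agrees with the usual one over the smooth locus [Keb, Theorem 5.2].

## 4. Symplectic singularities

**Lemma 4.1.** *Let $f:V'\to V$ be a surjective morphism of smooth irreducible varieties, and $\sigma$ a rational form on $V$. If $f^*\sigma$ is regular, so is $\sigma$.*

*Proof.* Suppose $\sigma$ has a pole of order $a\ge1$ along a prime divisor $D$. Some component of the divisor $f^{-1}(D)$ dominates $D$. At a general point of that component there are analytic coordinates in which $D=\{z_1=0\}$ and
$$f(t,z_2,\dots,z_d,\dots)=(t^k,z_2,\dots,z_d).$$
Write $\sigma=z_1^{-a}(dz_1\wedge\alpha+\beta)$, where $\alpha,\beta$ do not involve $dz_1$ and do not both vanish on $D$. Then $f^*\sigma=kt^{k-1-ka}dt\wedge f^*\alpha+t^{-ka}f^*\beta$ has a pole. ∎

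**Proposition 4.2.** *Let $\mathcal X$ be an irreducible $G$-variety with canonical singularities, a good quotient $\pi:\mathcal X\to\mathcal X/\!\!/G$ and an equivariant map $\Phi:\mathcal X\to G$. Let $\mathcal X^\circ$ be a smooth invariant open subset with complement of codimension at least two, carrying a form $\omega$ that satisfies (Q1)–(Q3). For a reductive subgroup $H\subset G$, put*
$$S_H=\{x\in\mathcal X^\circ:\ \Phi(x)=1,\ G_x=H,\ Gx\text{ is closed in }\mathcal X\}.$$
*Then $S_H$ is smooth and locally closed. If $S$ is a component of $S_H$, the normalization of $Z=\overline{\pi(S)}$ has symplectic singularities.*

*Proof.* **Step 1: smoothness.** Let $x\in S_H$. By Luna's slice theorem [Lun], $x$ has a saturated neighbourhood in which all stabilizers are conjugate into $H$. An $H$-fixed point of this neighbourhood has stabilizer $H$. Its orbit has minimal dimension there, so it is closed. Thus $S_H$ is open in $(\mathcal X^\circ)^H\cap\Phi^{-1}(1)$.

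The smooth variety $(\mathcal X^\circ)^H$ is mapped by $\Phi$ into the centralizer of $H$. By (Q2), the restriction of $\Phi^{-1}d\Phi$ to it takes values in $(\mathfrak h^\perp)^H$. Taking $H$-invariants in (3.1) shows that at $x$ the image is all of $(\mathfrak h^\perp)^H$. So the rank is constant near $x$, and $S_H$ is smooth with
$$T_xS_H=((\mathfrak gx)^\omega)^H.$$
This is the orthogonal of $(\mathfrak gx)^H$ in the symplectic space $(T_x\mathcal X)^H$. Hence the kernel of $\omega|_{S_H}$ is $(\mathfrak gx)^H$, the tangent space to the $N_G(H)$-orbit of $x$.

**Step 2: a rational form on $Z$.** Points of $S$ have closed orbits and stabilizer $H$. So the fibres of $\pi|_S$ are the orbits of the finite index subgroup of $N_G(H)$ preserving $S$. The form $\omega|_S$ is closed by (Q1), is invariant under this subgroup, and has the tangent spaces to the fibres as its kernel. By generic smoothness it descends to a symplectic form $\sigma$ on a dense open subset of $Z$.

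Let $E=\overline{G\cdot S}$. Then $E\to Z$ is a good quotient. Generically on $E$ we have $\omega|_E=\pi^*\sigma$. Indeed, by (3.1), both sides pull back to $\mathrm{pr}_S^*(\omega|_S)$ on $G\times S$.

**Step 3: $\sigma$ extends to a resolution $\widetilde Z\to Z$.** Let $E'$ be the component of $E\times_Z\widetilde Z$ that is birational to $E$. It is closed and invariant. By base change, $E\times_Z\widetilde Z\to\widetilde Z$ is a good quotient. So the image of $E'$ is closed as well as dense, and $E'\to\widetilde Z$ is surjective.

Take a resolution $\widetilde{\mathcal X}\to\mathcal X$ that is an isomorphism over $\mathcal X^\circ$. The form $\omega$ extends to $\widetilde{\mathcal X}$. Since $E$ meets $\mathcal X^\circ$, there is a resolution $E''\to E'$ whose map to $\mathcal X$ lifts to $\widetilde{\mathcal X}$. On $E''$ the pull-back of $\sigma$ equals that of $\omega$, so it is regular. By Lemma 4.1, $\sigma$ is regular on $\widetilde Z$.

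**Step 4: non-degeneracy.** The invariant function $\det(1+\operatorname{Ad}\Phi)$ does not vanish on $E$. Working locally on the quotient, we may assume that $\mathcal X$ is affine and that this function is invertible.

For $f\in\mathbb C[\mathcal X]^G$, define a vector field $v_f$ on $\mathcal X^\circ$ by $\omega(v_f,\cdot)=df$. For invariant $f$ and $h$, the function $dh(v_f)$ is invariant. By normality it extends to $\mathcal X$.

At $x\in S$, the vector $v_f(x)$ is $H$-invariant and $\omega$-orthogonal to $\mathfrak gx$, so it is tangent to $S$. It therefore projects to the $\sigma$-Hamiltonian vector of $f|_Z$. Consequently $dh(v_f)|_Z$ is the $\sigma$-Poisson bracket of $f|_Z$ and $h|_Z$.

The map $\mathbb C[\mathcal X]^G\to\mathbb C[Z]$ is surjective, so this bracket preserves $\mathbb C[Z]$. A Poisson bracket on a finitely generated domain over $\mathbb C$ extends to its normalization [Kal]. Thus $\sigma^{-1}$ is regular on the smooth locus of the normalization of $Z$. By Step 3, $\sigma$ is regular there too, and hence it is non-degenerate. ∎

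**Proof of Theorem B.** The variety $X$ is closed in the parameter scheme of §2 for the free group on $2g+n$ generators. So $X^{ss}$ has a good quotient, containing $\mathcal M(\theta,C)$ as a closed subscheme.

Each closed orbit in $R^{ss}$ lies in some stratum $X^\circ(C')$ and has a reductive stabilizer $H$. By [Lun], finitely many $H$ occur up to conjugacy. So each irreducible component $Z_0$ of $\mathcal M(\theta,C)_{\rm red}$ is the closure of the image of a component $S$ of some $S_H\subset X^\circ(C')$.

Let $\mathcal X$ be the normalization of the closure of $X^\circ(C')\cap X^{ss}$ in $X^{ss}$. It is finite over $X^{ss}$, so it has a good quotient, finite over $X^{ss}/\!\!/G$. An orbit in the open stratum is closed in $\mathcal X$ if and only if it is closed in $X^{ss}$. Proposition 4.2 therefore applies to $S\subset\mathcal X$.

The resulting map $Z\to Z_0$ is finite and injective on $\pi(S)$, hence birational. So $Z$ and $Z_0$ have the same normalization. ∎

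*Remark.* The same proof works with $G^{2g}$ replaced by any smooth affine quasi-Hamiltonian variety. So the conclusion also holds for the untwisted wild character varieties of [Bo2], with formal monodromies in arbitrary class closures.

## 5. The reducible locus

Let $Q=MN$ be a proper standard parabolic subgroup, with $T\subset M$. Let $Y_i[M]\subset Y_i$ be the fixed locus of the torus $Z(M)^\circ$. Define
$$\nu(M)=\dim N,\qquad j(M)=\dim Z(M)-\dim Z(G),\qquad d_i(M)=\tfrac12(\dim Y_i-\dim Y_i[M]),$$
$$\delta(M)=(2g-2)\nu(M)+\sum_id_i(M)-j(M),\qquad\delta=\min_M\delta(M),\qquad e=\dim X-\dim G'.$$

We use a standard observation. Let $(A_k,B_k,m_i)$ satisfy the surface relation in a connected reductive group $H$. Vary the $A_k,B_k$ freely and the $m_i$ by conjugation. The image of the differential of the relation is the orthogonal of the centralizer of the tuple in $\mathfrak h$. Stratifying by smooth invariant subvarieties gives:

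**(S)** Let $V_i$ be $H$-varieties with equivariant maps to $H$. In $H^{2g}\times\prod V_i$, the solutions whose centralizer in $\mathfrak h$ is central form a set of dimension at most $2g\dim H+\sum\dim V_i-\dim H'$.

This applies to irreducible tuples, because the centralizer of a non-central element of $\mathfrak h$ lies in a proper parabolic subgroup.

**Proposition 5.1.** *The locus in $R$ where $\rho$ is reducible has dimension at most $e-\delta$. Hence $\dim R\le e+\max(0,-\delta)$.*

*Proof.* Let $\rho$ be reducible. After conjugation, some proper standard $Q=MN$ is minimal among the parabolic subgroups containing its image. The projection of $\rho$ to $M$ is then irreducible in $M$.

It suffices to bound $\dim G\cdot E$, where $E\subset R$ is a smooth, irreducible, locally closed, $M$-stable set of such points, contained in one stratum. We prove
$$2\dim G\cdot E\le\dim X+u,\qquad u=2g\dim M+\sum_i\dim Y_i[M]-2\dim M'.\tag{5.1}$$
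Since $\dim G'-\dim M'=2\nu(M)+j(M)$, the right side equals $2(e-\delta(M))$. It does not increase when $C_i$ is replaced by a class in its closure. So we may assume $E\subset X^\circ$.

Choose a cocharacter $\lambda$ of $Z(M)^\circ$ with $P(\lambda)=Q$, and consider
$$a:\mathbb G_m\times E\to X^\nu,\qquad a(t,x)=\lambda(t)x.$$
Its composite with the proper map $X^\nu\to G^{2g+n}$ extends to $\mathbb A^1\times E$. By the valuative criterion, $a$ extends to $\mathbb A^1\times E_1$ for a dense open $E_1\subset E$. The map $\ell=a(0,\cdot)$ is $M$-equivariant as a rational map on $E$.

The pull-back $a^*\omega$ of §3 is a regular form. By invariance it restricts to $\omega|_{E_1}$ on $\{t\}\times E_1$ for $t\ne0$, and hence also for $t=0$. By functoriality, $\omega|_E$ is generically pulled back from a form on the smooth locus of $\overline{\ell(E_1)}$.

So, at a general $x\in E$, the kernel of $\omega|_E$ contains $\ker d\ell$. By (3.1) it also contains $\mathfrak mx$. Therefore
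$$\operatorname{rank}\omega|_{T_xE}\le\dim\ell(E_1)-\dim M\ell(x).$$
The image of $\ell(E_1)$ in $X$ consists of $M$-irreducible solutions in $M^{2g}\times\prod Y_i[M]$. Their $M$-orbits have dimension $\dim M'$. By (S), the rank is at most $u$.

By (3.1), $\omega$ has the same rank on $\mathfrak gx+T_xE$, a space of dimension $\dim G\cdot E$. A symplectic form on a space of dimension $\dim X$ has rank at least $2k-\dim X$ on any $k$-dimensional subspace. This proves (5.1).

Finally, (S) bounds the dimension of the irreducible locus by $e$. ∎

We now estimate $d_i(M)$. Drop the index $i$, write $m:Y\to G$ for the projection, and let $r=\operatorname{rk}G$. We use two bounds from [Lus, Proposition 1.2], valid in any connected reductive group:

* **(L1)** If $D$ is a conjugacy class, $MN$ is parabolic and $h\in M$ has $M$-class $D_h$, then $\dim(D\cap hN)\le\frac12(\dim D-\dim D_h)$.
* **(L2)** On the open stratum of $Y$, the fibres of $m$ over a class $D$ have dimension at most $\frac12(\dim Y-\dim D)$.

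The set $m(Y)$ is a finite union of classes. By (L2), its dense class has dimension $\dim Y$.

**Lemma 5.2.** *We have $\operatorname{codim}_Ym^{-1}(Q)\ge d(M)$. Also $\dim Y[M]\le\dim M-r$, with equality for a regular puncture. In particular, $d(M)=\nu(M)$ for a regular puncture.*

*Proof.* Consider the $Q$-orbit of $wP$ in $G/P$, for $w\in W$. A superscript $w$ denotes conjugation by $w$. Over this orbit, $m^{-1}(Q)$ and $Y[M]$ are respectively
$$Q\times^{Q\cap P^w}(\overline{C}^w\cap Q)(U^w\cap Q),\qquad M\times^{M\cap P^w}(\overline{C}^w\cap M)(U^w\cap M).$$
Let $k$ be the number of roots of $M$ that are not roots of $L^w$. The two dimensions are
$$\tfrac12(\dim G/L+k)+\dim(\overline C^w\cap Q),\qquad k+\dim(\overline C^w\cap M).$$
The Levi projection maps $\overline C^w\cap Q$ onto $\overline C^w\cap M$, a finite union of classes of $L^w\cap M$. So (L1), applied in $L^w$, gives
$$\dim(\overline C^w\cap Q)\le\tfrac12\big(\dim C+\dim(\overline C^w\cap M)\big).$$
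Hence $\dim m^{-1}(Q)\le\frac12(\dim Y+\dim Y[M])$, which is the first claim.

Classes of $L^w\cap M$ have dimension at most $\dim(L^w\cap M)-r$, which gives $\dim Y[M]\le\dim M-r$. If $C$ is regular, $\overline C$ contains every element of $L$ whose semisimple part lies in the corresponding class. So $\overline C^w\cap M$ contains a regular class of $L^w\cap M$, and equality holds. ∎

**Lemma 5.3.** *Let $G$ be simple and simply connected. If $Y$ is not a point, then $d(M)\ge j(M)$. If $\dim Y>2r$, then $d(M)>j(M)$.*

*Proof.* Put $j=j(M)$. Let $y$ be a general point of a component of $Y[M]$ of maximal dimension, and let $Y'$ be the stratum of $Y$ containing $y$.

If $Y'$ is a point, then $Y[M]$ is finite and $Y$ is a central translate of the closure of a non-trivial unipotent class. The minimal such class has dimension $2h^\vee-2\geq2r$, where $h^\vee$ is the dual Coxeter number. Since $j\le r$, both claims follow.

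Otherwise $G$ acts on $Y'$ with finite kernel, so the weights of $Z(M)^\circ$ on $T_yY'$ span a space of dimension $j$. After conjugation, this module has a filtration with pieces $\mathfrak g/\mathfrak p$, $\mathfrak u$ and $\mathfrak l/\mathfrak l_c\cong\mathfrak l_c^\perp$, where $c$ is the Levi monodromy. So it is self-dual and has at least $2j$ non-zero weights. This proves $d(M)\geq j$.

Suppose that $d(M)=j$ and $\dim Y>2r$. Then $Y'$ is open, and the non-zero weights are $\pm\beta_1,\dots,\pm\beta_j$, with the $\beta_k$ linearly independent. Some cocharacter $\lambda$ of $Z(M)^\circ$ therefore has exactly one negative weight on $T_yY$. By the Białynicki-Birula theorem, the set of points having a limit under $\lambda$ has codimension at most one in $Y$. This set lies in $m^{-1}(Q_1)$, for a maximal parabolic $Q_1\supset P(\lambda)$. Hence
$$\{(y,F)\in Y\times G/Q_1:\ m(y)F=F\}$$
has codimension at most one. The locus where $m(y)$ is central has dimension at most $\dim G/P\le\frac12\dim Y\le\dim Y-2$. So a general element $\gamma\in m(Y)$ fixes pointwise a prime divisor $D\subset G/Q_1$.

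Embed $G/Q_1$ in $\mathbb P(V)$ by the fundamental representation. The divisor $D$ lies in the projectivization of an eigenspace of $\gamma$. Since $\mathcal O(1)$ generates $\operatorname{Pic}(G/Q_1)$, any hyperplane containing $D$ cuts out exactly $D$, and so is unique. The eigenspace is therefore a hyperplane, and $\gamma$ acts as a scalar multiple of a pseudo-reflection.

An irreducible semisimple subalgebra of $\operatorname{End}V$ normalized by a pseudo-reflection is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$ [Kat, Theorem 1.4]. In the first case, the class of $\gamma$ has dimension $2\dim V-2=2r$. In the other cases we may assume $\dim V\ge3$. The hyperplane is then not isotropic, so $\pm\gamma$ is a symplectic transvection or an orthogonal reflection. These form families of dimension $\dim V=2r$ and $\dim V-1\le2r$ respectively.

But the class of $\gamma$ has dimension $\dim Y>2r$, a contradiction. ∎

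For simple $G$ we also have
$$\nu(M)\ge r+j(M)-1.\tag{5.2}$$
For $Q$ maximal, this holds because $T$ acts on $\mathfrak g/\mathfrak q$ with finite kernel. Each further step in a chain of parabolic subgroups adds at least one to $\nu$.

**Corollary 5.4.** *Under the hypotheses of Theorem C, $\delta>0$.*

*Proof.* The number $\delta(M)$ is unchanged by central isogenies and is additive over simple factors. So we may take $G$ simple and simply connected.

If $g\ge2$, then $\delta(M)\ge2\nu-j>0$ by (5.2).

If $g=1$, then $\delta(M)=\sum d_i-j$, and $(*)$ says that $\sum\dim Y_i>2r$. Either two of the $Y_i$ are not points, or one has dimension greater than $2r$. Lemma 5.3 applies in both cases.

If $g=0$, let punctures $1$ and $2$ be regular. By Lemma 5.2, $\delta(M)=\sum_{i\ge3}d_i-j$, and $(*)$ says that $\sum_{i\ge3}\dim Y_i>2r$. Conclude as for $g=1$. ∎

## 6. Irreducibility

In this section $G$ is simple and simply connected, and $\delta>0$. Every component of $R$ has dimension at least $e$, because $R$ is locally cut out of $X$ by $\dim G$ equations.

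**Proposition 6.1.** *If two punctures are regular, then $R$ is non-empty and irreducible.*

*Proof.* Label these punctures $1$ and $2$. Let $U_B$ be the unipotent radical of $B$. For $i=1,2$ and suitable $t_i\in T$, the variety $G\times^Bt_iU_B$ surjects onto $Y_i$ over $G$. By Lemma 5.2, replacing $Y_i$ by this variety does not change $\delta$. So assume $Y_i=G\times^Bt_iU_B$ for $i=1,2$.

Spread the data out over a finitely generated subring of $\mathbb C$, with $G$ split. Reduce at a closed point where the dimensions and geometric irreducible components of the finitely many varieties involved are preserved. Let $\mathbb F_q$ run through the finite extensions of the residue field. By the Lang–Weil estimates, it suffices to prove $|R(\mathbb F_q)|\sim q^e$.

For an irreducible character $\chi$ of $G(\mathbb F_q)$, let $a_i(\chi)$ be the average of $\chi(m(y))/\chi(1)$ over $y\in Y_i(\mathbb F_q)$. Frobenius' formula gives
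$$|R(\mathbb F_q)|=|G(\mathbb F_q)|^{2g-1}\prod_i|Y_i(\mathbb F_q)|\cdot\sum_\chi\chi(1)^{2-2g}\prod_ia_i(\chi).$$
The prefactor is asymptotic to $q^e$, and the trivial character contributes $1$ to the sum. We show that the remaining terms sum to $o(1)$.

For $i=1,2$, the number $\chi(1)a_i(\chi)$ is the trace of $t_i$ on the $U_B(\mathbb F_q)$-invariants of $\chi$. It vanishes unless $\chi$ is a constituent of a principal series $\operatorname{Ind}_B^G\tau$, with $\tau$ a character of $T(\mathbb F_q)$. In that case its absolute value is at most $|W|$, by the Bruhat decomposition. So it suffices to prove
$$\sum_{\chi\ne1\text{ in a principal series}}\chi(1)^{-2g}\prod_{i\ge3}|a_i(\chi)|\longrightarrow0.\tag{6.1}$$

Let $W_\tau\subset W$ be the stabilizer of $\tau$. After conjugating $\tau$ by $W$, the smallest parabolic subgroup of $W$ containing $W_\tau$ is the Weyl group of a standard Levi subgroup $M$, possibly $G$. The fixed space of $W_\tau$ in $X_*(T)_{\mathbb Q}$ has dimension $j(M)$.

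The character $\tau$ factors through $X_*(T)_{W_\tau}\otimes\mathbb F_q^\times$, so $O(q^{j(M)})$ characters $\tau$ belong to a given $M$. Each principal series has at most $|W|$ constituents.

*Suppose $M\ne G$.* By Mackey's formula, $\operatorname{Ind}_B^G\tau$ and $\operatorname{Ind}_{B\cap M}^M\tau$ both have self-inner-product $|W_\tau|$. So each constituent of the former is $\chi=\operatorname{Ind}_Q^G\psi$ for a constituent $\psi$ of the latter.

Hence $\chi(1)\ge q^{\nu(M)}$, and $|\chi(h)|/\chi(1)$ is at most the proportion of points of $(G/Q)(\mathbb F_q)$ fixed by $h$. Averaging and using Lemma 5.2 gives
$$|a_i(\chi)|\le\frac{|m_i^{-1}(Q)(\mathbb F_q)|}{|Y_i(\mathbb F_q)|}=O(q^{-d_i(M)}).$$
The contribution of $M$ to (6.1) is therefore
$$O\big(q^{\,j(M)-2g\nu(M)-\sum_{i\ge3}d_i(M)}\big)=O(q^{-\delta(M)}).$$

*Suppose $M=G$.* There are $O(1)$ such terms, so it suffices to show that each tends to zero. If $g\geq1$, use $\chi(1)\ge(q-1)/2$, which follows by restricting to the root subgroups $\mathrm{SL}_2(\mathbb F_q)$.

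If $g=0$, then $\delta>0$ forces some $Y_i$ with $i\ge3$ not to be a point. The proportion of its points with central monodromy is $O(q^{-1})$. For non-central $h$ and non-trivial $\chi$, Gluck's theorem [Gl] gives $|\chi(h)|/\chi(1)=O(q^{-1/2})$ uniformly. So $a_i(\chi)\to0$. This proves (6.1). ∎

**Proposition 6.2.** *If $g\ge1$, then $R$ is non-empty and irreducible.*

*Proof.* Let $D\subset G$ be a conjugacy class with centralizers of dimension $c\ge r$, and put $R_D=\{x\in R:A_g\in D\}$. Cutting the last handle gives a map
$$R_D\to R^{\rm cut},\qquad(A_g,B_g)\mapsto(A_g,\ B_gA_g^{-1}B_g^{-1}).$$
Here $R^{\rm cut}$ is defined in genus $g-1$, with two extra punctures of weight zero and classes $D$ and $D^{-1}$. The non-empty fibres have dimension $c$, and $e^{\rm cut}=e-2c$.

By Lemma 5.2, each new puncture has $d(M)\ge\nu(M)-\frac12(c-r)$. So $\delta^{\rm cut}\ge\delta-(c-r)$, and Proposition 5.1 gives
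$$\dim R_D\le(e-2c)+(c-r)+c=e-r.$$
Each fibre of $G\to T/W$ is a finite union of classes. So the map $R\to T/W$ defined by $A_g$ has fibres of dimension at most $e-r$. Every component of $R$ therefore dominates $T/W$.

A general fibre is $R_D$ with $D$ regular semisimple. In that case $\delta^{\rm cut}>0$, and $R^{\rm cut}$ is non-empty and irreducible by Proposition 6.1. The map $R_D\to R^{\rm cut}$ is a base change of the smooth surjection $D\times G\to D\times D^{-1}$. Its fibres are isomorphic to $T$, because $G$ is simply connected. So $R_D$ is non-empty and irreducible, and hence so is $R$. ∎

## 7. Proof of Theorem C

Adding a trivial puncture if necessary, assume $n\ge1$. By compatibility, we can multiply the $C_i$ by central elements with product $1$ so that all $C_i\subset G'$. This does not change $R$ up to isomorphism. We may then take $p(\widetilde C_i)=C_i$.

For $\zeta\in\pi_1(G')$, let $\widetilde R_\zeta$ be the fibre $\{\Phi=\zeta\}$ for the data $(\widetilde G,\widetilde C)$. Absorbing $\zeta$ into $\widetilde C_1$ identifies it with a product, over the simple factors, of varieties of the form $R$. By Corollary 5.4 and §6, it is non-empty and irreducible. There is a finite surjection
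$$\coprod_\zeta\,(Z(G)^\circ)^{2g}\times\widetilde R_\zeta\longrightarrow R.\tag{7.1}$$

**Proof of (1).** By (7.1), $R$ is non-empty. Since $\Phi$ takes values in $G'$, all components of $R$ have dimension at least $e$. By Proposition 5.1 and Corollary 5.4, they have dimension exactly $e$, and the reducible locus has smaller dimension. By (S), the irreducible points outside $X^\circ$ form a set of dimension at most $e-2$.

So the irreducible points of $X^\circ\cap R$ are dense in $R$. Only central cocharacters are adapted to them, so they are stable by compatibility. Their orbits have dimension $\dim G'$. This proves (1). It also shows that the irreducible components of $R$ and of $\mathcal M(\theta,C)$ correspond bijectively.

**Proof of (2).** Let $R_\zeta$ be the image of the $\zeta$-th term of (7.1). It is closed and irreducible of dimension $e$, so the $R_\zeta$ are the components of $R$.

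Multiplying the $i$-th monodromy by $k\in K_i$ identifies $\widetilde R_\zeta$ with $\widetilde R_{k\zeta}$ over $R$. Thus $R_\zeta=R_{k\zeta}$.

Conversely, suppose $R_\zeta=R_{\zeta'}$. Choose a point of this component in $X^\circ$ and lift it to both terms of (7.1). The two lifts have the same commutators. Their $i$-th monodromies differ by some $k_i\in\pi_1(G')$, and both have Levi part in $\widetilde C_i$. Hence $k_i\in K_i$ and $\zeta'=\zeta k_1\cdots k_n$.

**Proof of (3).** Since the $\overline{C_i}$ are normal, $X=X^\nu$ is Cohen–Macaulay. The scheme $R$ has codimension $\dim G'$ and is locally cut out by that many equations, so it is Cohen–Macaulay.

Let $\Sigma\subset R$ be the locus where the centralizer of $\rho$ in $\mathfrak g$ is not central. Away from $\Sigma$, the map $\Phi$ to $G'$ is submersive on each stratum. So $R\smallsetminus\Sigma$ is smooth in codimension one. By Serre's criterion, it remains to show that $\Sigma$ has codimension at least two. By (7.1), this can be checked on each simple factor.

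The set $\Sigma$ lies in the reducible locus, so by Proposition 5.1 it suffices to have $\delta\ge2$. There are three cases.

* Suppose $g=1$ and three of the $Y_i$ are not points. Lemma 5.3 gives $\delta(M)\ge2j\ge2$.
* Suppose $2g+b\ge3$. Lemma 5.2 gives $\delta(M)\ge\nu-j$. By (5.2), this is at least $2$ when $r\geq3$. It equals $2$ in type $B_2$ and $4$ in type $G_2$.
* Suppose $g\ge2$. Then (5.2) and Lemma 5.3 give $\delta\ge2$, unless $G=\mathrm{SL}_2$, $g=2$ and all $Y_i$ are points. In that case $\dim R=9$. A point of $\Sigma$ has its four matrices in the one-dimensional centralizer of a non-zero element of $\mathfrak{sl}_2$, so $\dim\Sigma\le2+4=6$.

Thus $R$ is normal, and so is $R^{ss}/\!\!/G$. By Theorem B, it has symplectic singularities. ∎
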